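\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\lambda_{\mathrm{cyc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Col}{Col}
\numberwithin{equation}{section}
\newtheorem*{ithm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
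\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Height pairings and exceptional zeros over CM fields]{Height pairings, exceptional zeros and Rubin's formula: Artin motives over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exceptional zeros, height pairings, Katz $p$-adic $L$-functions, Artin motives}

\begin{abstract}
We express the leading term of the Katz $p$-adic $L$-function at an exceptional zero of any order as a determinant of Nekov\'a\v{r}'s $p$-adic heights, and deduce a Rubin-style formula of higher rank. The leading term formula holds in all variables and for Artin characters of arbitrary finite extensions of a CM field $K$. We assume the $\Sigma$-Leopoldt conjecture. If $K$ is imaginary quadratic, every split prime is allowed; otherwise finitely many ordinary primes are excluded. Apart from Dirichlet characters over $K$, no case of the main conjecture is used.
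\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rubin's formula \cite{Ru94} computes the $p$-adic height of the bottom class of a norm-coherent family as a derivative of the $p$-adic $L$-function defined by the family. Nekov\'a\v{r}'s extended Selmer groups \cite{Ne} make it possible to ask for such a formula at an exceptional zero. For the multiplicative group, B\"uy\"ukboduk \cite{Bu} proved the following.

\begin{ithm}[B\"uy\"ukboduk]
Let $\chi\neq1$ be an even Dirichlet character of order prime to $p>2$ with $\chi(p)=1$. Let $c$ be the tame cyclotomic unit and $\xi$ the family of wild cyclotomic units. If $\Phi$ lifts the unramified local class attached to $\alpha\in\widetilde H^1_f(\QQ,\chi)$, then
$\langle c,\alpha\rangle_{\mathrm{Nek}}=L'_{\xi,\Phi}(\mathbf 1)$.
\end{ithm}

Choosing $\Phi$ by means of Coleman's map, he obtained the leading coefficient of an imprimitive $p$-adic $L$-function as a height. He also gave the analogues for elliptic units, and he read Gross' conjecture as a height formula. That conjecture is now a theorem of Dasgupta, Kakde and Ventullo \cite{DKV}.

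B\"uy\"ukboduk and Sakamoto \cite{BS1} formulated the corresponding leading term conjecture for Katz' $p$-adic $L$-function of a CM field. They proved it over imaginary quadratic fields; see also \cite{CH,BuH}. In \cite{BS2} they interpreted their $\mathcal L$-invariant by heights and, assuming the main conjecture and the $\Sigma$-Leopoldt conjecture, found the total order of vanishing. Over a general CM field there are no elliptic units. The closest earlier result is the following one from \cite{BH}, which compares the leading term with the value $L^*(\chi)$ of an \emph{improved} $p$-adic $L$-function.

\begin{ithm}[Betina--Hsieh]
Let $\chi\neq1$ be an anticyclotomic character of a CM field, subject to the conditions of Theorem~\ref{thm:mc}(b) below and to Leopoldt-type hypotheses. If exactly one Euler factor vanishes, the cyclotomic derivative of Katz' $p$-adic $L$-function is the product of the $\mathcal L$-invariant, the remaining Euler factors and $L^*(\chi)$.
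\end{ithm}

They also treat zeros of higher order along one anticyclotomic line. In this paper we allow any order, any direction, and characters which need not be anticyclotomic or even abelian.

Let $K$ be a CM field with a $p$-ordinary CM type $\Sigma$, let $N/K$ be a finite Galois extension, and let $k$ be an intermediate field, of degree $2d$ over $\QQ$. The field $k$ need not be CM. Its primes above $p$ fall into the set $P$ of those induced by $\Sigma$ and the complement $\Pb$. Let $\rho$ be a representation of $\Gal(N/k)$ with no trivial constituent, and put
$$e=\sum_{v\in\Pb}\dim\rho^{G_v},\qquad
\mathcal E(\rho)=\prod_{v\in\Pb}\det\big(1-\sigma_v^{-1}\mid\rho^{I_v}/\rho^{G_v}\big).$$
We regard the $p$-adic $L$-function $L_p(\rho)$ of Katz \cite{Ka} and Kings--Sprang \cite{KS} as a function of the twist $e^\lambda$, for $\lambda$ near $0$ in $\Hom(G_k,\QQ_p)$. Each $\lambda$ gives a height pairing $\langle\,,\rangle_\lambda$ and an $e\times e$ determinant of heights $\Reg_\lambda(\rho)$. The hypotheses (H1) and (H2) are stated in \S\ref{ss:not}. The first is empty if $K$ is imaginary quadratic and otherwise excludes finitely many $p$. The second is the $\Sigma$-Leopoldt conjecture for one cyclic extension of $N$.

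Our Rubin-style formula concerns a character $\rho=\chi$ which is non-trivial at each prime of $P$. In \S\ref{sec:rubin} we define a tame element $c_\chi$ in the $d$-th exterior power of the $\chi$-units, and a wild element $\xi$. They are characterized by the relations that elliptic units have with $L^*(\chi)$ and with $L_p(\chi)$. Let $\alpha_1,\dots,\alpha_e$ be the standard basis of $\widetilde H^1_f(k,\chi)$. Let $\Phi_1,\dots,\Phi_d$ be local Iwasawa classes such that, for $i\le e$, $\Phi_i$ lifts the unramified class attached to $\alpha_i$.

\begin{thma}[Theorem~\ref{thm:rubin} below]
Assume \textup{(H1)} and \textup{(H2)}. Up to terms of order greater than $e$,
$$L_{\xi,\Phi}(\lambda)=(-1)^e\big(\langle\cdot,\alpha_1\rangle_\lambda\wedge\dots\wedge\langle\cdot,\alpha_e\rangle_\lambda\wedge\Phi_{e+1}(0)\wedge\dots\wedge\Phi_d(0)\big)(c_\chi).$$
\end{thma}

For $d=e=1$ this is the formula of \cite{Bu} for elliptic units, apart from the sign convention for heights. We reverse the order of deduction in \cite{Bu}, and obtain Theorem A from the leading term formula, which is our main result.

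\begin{thmb}[Theorem~\ref{thm:main} below]
Assume \textup{(H1)} and \textup{(H2)}. Then $L^*(\rho)\neq0$, the function $L_p(\rho)$ has order exactly $e$ at $\lambda=0$, and its leading form is
$$\mathcal E(\rho)\cdot L^*(\rho)\cdot\Reg_\lambda(\rho).$$
\end{thmb}

Let (AI) denote the statement that $p$-adic logarithms of algebraic numbers which are linearly independent over $\QQ$ are algebraically independent. It implies (H2) and the non-vanishing of the cyclotomic regulator (Proposition~\ref{prop:ai}). This gives:

\begin{corc}
Assume \textup{(AI)} and \textup{(H1)}. For every character $\chi\ne1$ of $\Gal(N/k)$, the cyclotomic $p$-adic $L$-function of $\chi$ vanishes at $s=0$ to order exactly $e$.
\end{corc}

For $k=K$ this is the assertion of \cite[Conjecture 1]{BH}. OpenAI has announced a proof of (AI) and of Leopoldt's conjecture, as reported in \cite{An1,An2}. We have not verified that proof, and we keep these statements as explicit hypotheses.

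Theorem B falls short of the full conjecture of \cite{BS1} in two further respects. We have not been able to remove (H1). We also do not relate $L^*(\rho)$ to the complex $L$-function, so $c_\chi$ is not shown to be a Rubin--Stark element. That relation is the $p$-adic Kronecker limit formula \cite[Conjecture 4]{BH}, and Theorem B reduces the leading term conjecture to it.

The proof of Theorem B uses a main conjecture only for a Dirichlet character over $K$. We first show that the improved zeta function of a field has a pole, in analogy with Colmez' theorem \cite{Co}. We then adjoin variables ramified at tame primes. An induction on the primes, as in \cite{Da,MR}, gives a class number formula in the style of Gross \cite{Gr}. Over a subfield, both sides of this formula split into factors indexed by characters. For well chosen tame primes the algebraic factors are irreducible, so the two factorizations agree up to a permutation of the characters. Unique factorization was used in a similar way by Tan \cite{Ta} over function fields. Finally, we show that the permutation is trivial by crossing with a cyclotomic field, as Chebotarev and Artin did.

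In \S\ref{sec:hts} we describe the heights. In \S\ref{sec:L} we recall the $p$-adic $L$-functions and prove that the pole exists. The tame primes are the subject of \S\ref{sec:tame}. Theorem B is proved in \S\ref{sec:main} and Theorem A in \S\ref{sec:rubin}.

\subsection{Notation and Hypotheses}\label{ss:not}
Fix a prime $p$ and embeddings of $\overline\QQ$ in $\CC$ and $\CC_p$, and put $\log_pp=0$. Let $F$ be the maximal real subfield of $K$, $\Delta_F$ its discriminant, and $h_K^-$ the relative class number. For a finite extension $k/K$, let $\Sigma(k)$ be the set of the $d$ embeddings extending those in $\Sigma$. Write $k_P=\prod_{v\in P}k_v$ and $N_\Sigma=\prod_{\sigma\in\Sigma(k)}\sigma$. The reciprocity map $\rec$ sends uniformizers to arithmetic Frobenius elements $\sigma_v$, and $\sigma_{\mathfrak a}$ is the Artin symbol. Euler factors are formed with $\sigma_v^{-1}$.

Put $W_k=\Hom(G_k,\QQ_p)$. An element $\lambda$ has local components $\lambda_v:k_v^\times\to\QQ_p$. Let $\cyc$ be the logarithm of the cyclotomic character. As $N_\Sigma$ takes units to roots of unity, there is a unique $\eps\in W_k$, unramified outside $P$, with $\eps(\sigma_{(u)})=\log_pN_\Sigma(u)$ for $u$ prime to $P$. It is compatible with restriction. We have
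$$b_v:=\eps(\sigma_v)\neq0\qquad(v\notin P).$$
Indeed, if $(u)$ is a positive power of $v$, then $N_\Sigma(u)$ is a $p$-adic unit of complex absolute value greater than $1$.

If $f$ is a non-zero formal power series on a vector space, $\ini(f)$ is its homogeneous part of lowest degree. We extend this notation multiplicatively to quotients of series.

We say that $k$ satisfies (Leo) if $\log_p:\oo_k^\times\otimes\QQ_p\to k_P$ is injective. Its image is then the kernel of the trace. This is the $\Sigma$-Leopoldt conjecture of \cite{HT}, and it passes to subfields.

Let $M/\QQ$ be a real cyclic extension of degree $m=[N:K]$ in which $p$ splits completely, with conductor prime to the discriminant of $N$. For example, take a large prime $\ell$ which splits completely in $\QQ(\mu_{2m},p^{1/m})$ and the subfield of $\QQ(\mu_\ell)$ of degree $m$. Our hypotheses are:
\begin{itemize}
\item[(H1)] Either $K$ is imaginary quadratic, or $p\nmid6\Delta_Fh_K^-m$.
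\item[(H2)] For one such $M$, the field $H=NM$ satisfies (Leo).
\end{itemize}

\section{Height pairings on extended Selmer groups}\label{sec:hts}

\subsection{The regulator}
Put $T=\rho^\vee(1)$ and $T^*=\rho$, with coefficients in a field. As in \cite[\S2.2]{Bu}, take $T_v^+=T$ and $(T^*)_v^+=0$ for all $v\mid p$. By \cite[Lemma 9.6.3]{Ne}, Kummer theory and the finiteness of class groups,
$$\widetilde H^1_f(k,T)=\big(\oo_N[1/p]^\times\otimes\rho^\vee\big)^{G_k},\qquad
\widetilde H^1_f(k,T^*)=\bigoplus_{v\mid p}\rho^{G_v}.$$
The height along $\lambda$ is the Bockstein map followed by global duality. The Bockstein map is the cup product with $\lambda$ up to sign, and duality against $\alpha=(\alpha_v)$ is a sum of local Tate pairings. Local class field theory therefore gives, as in \cite[\S6.3]{Bu},
\begin{equation}\label{eq:ht}
\langle u,\alpha\rangle_\lambda=\sum_{v\mid p}\lambda_v(u\cdot\alpha_v).
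\end{equation}
Here $u\cdot\alpha_v$ is the contraction, which lies in the completion of $k_v^\times$ with scalars extended. We fix the sign of the height by \eqref{eq:ht}. Define $[u,\alpha]$ by the same formula with $\ord_v$ in place of $\lambda_v$.

Suppose that $N$ satisfies (Leo). As $\rho$ has no trivial constituent, $\loc_P$ maps the $\rho$-part of the global units isomorphically onto that of the local units at $P$. Hence $[\,,]$ is a perfect pairing between
$$Q_\rho=\ker\big(\loc_P:\widetilde H^1_f(k,T)\to H^1(k_P,T)\big)\qquad\text{and}\qquad\bigoplus_{v\in\Pb}\rho^{G_v}.$$

\begin{define}
For bases $(q_i)$ and $(\alpha_j)$ of these spaces which are dual under $[\,,]$, put $\Reg_\lambda(\rho)=\det\big(\langle q_i,\alpha_j\rangle_\lambda\big)$.
\end{define}

This is a form of degree $e$ on $W_k$. It is not zero, since
\begin{equation}\label{eq:regeps}
\Reg_\eps(\rho)=\prod_{v\in\Pb}b_v^{\dim\rho^{G_v}}.
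\end{equation}

\subsection{Two consequences of transcendence}
Let $\eta$ be a faithful character of $\Delta=\Gal(M/\QQ)$, viewed as a character of $G_K$.

\begin{lemma}\label{lem:brumer}
Suppose that $KM$ satisfies \textup{(Leo)}. The forms $\Reg_\lambda(\eta^j)$ on $W_K$, for $0<j<m$, are pairwise distinct.
\end{lemma}

\begin{proof}
Fix $v\in\Pb(K)$ and a prime $w\mid v$ of the CM field $KM$. Write $w^h=(\pi)$, and let $N_w$ be the norm from $(KM)_w=K_v$ to $\QQ_p$. By (Leo) there is $\lambda\in W_K$ which is unramified at the other primes of $\Pb$ and has $\lambda_v=\log_pN_w+y\ord_v$ for some $y$. After adding a multiple of $\eps$, we may assume that $\lambda(\sigma_{v'})\neq0$ at those other primes $v'$. Then
$$\Reg_\lambda(\eta^j)=\big(y+\log_pN_w(q)\big)\prod_{v'\neq v}\lambda(\sigma_{v'}),$$
where $q\in Q_{\eta^j}$ differs from $h^{-1}\sum_g\eta^{-j}(g)\,g\pi$ by a combination of units.

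Since $q$ is trivial at $\overline w$, we may replace it in the formula by $q/\overline q$. This removes the units, and so
$$h\log_pN_w(q)=\sum_{g\in\Delta}\eta^{-j}(g)\log_p\beta_g,\qquad\beta_g=N_w(g\pi/g\overline\pi).$$
The algebraic numbers $\beta_g$ have complex absolute value $1$. They are the conjugates of $\beta_1$ over the normal closure of $K$, and $\beta_g$ is a $p$-adic unit exactly when $g\neq1$. Hence they are multiplicatively independent modulo powers of $p$. By Brumer's theorem \cite{Br} their logarithms are linearly independent over $\overline\QQ$, which proves the lemma.
\end{proof}

The next statement is needed only for Corollary C. Its proof is the familiar substitution of real for $p$-adic logarithms; compare \cite[Lemma 1.2.1]{HT}.

\begin{prop}\label{prop:ai}
Under \textup{(AI)}, every finite extension of $K$ satisfies \textup{(Leo)}, and $\Reg_{\cyc}(\rho)\neq0$.
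\end{prop}

\begin{proof}
The function $\log|x|-\log|x|_p$ on $\overline\QQ^\times$ vanishes at $p$ and at roots of unity. By (AI) it may be substituted for $\log_px$ in any polynomial relation over $\overline\QQ$. As $\Sigma(N)$ contains one embedding for each complex place, (Leo) follows from Dirichlet's unit theorem.

On the $\Pb$-units of $N$, consider the forms $\log_p\sigma$ for $\sigma\in\Sigma(N)$, and the forms $\sum_{\tau\mid w}(\log_p\tau-\log_p\overline\tau)$ for $w\in\Pb(N)$. Here $\tau$ runs over the embeddings inducing $w$, so $\overline\tau\in\Sigma(N)$. The determinant of these forms on the $\rho$-part is a non-zero multiple of $\Reg_{\cyc}(\rho)$. After the substitution, the form attached to $w$ becomes a non-zero multiple of $\ord_w$. The matrix becomes block triangular, and it is invertible by Dirichlet's theorem.
\end{proof}

\section{Eisenstein classes and $p$-adic $L$-functions}\label{sec:L}

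\subsection{The measures}
We need the measures of \cite{KS} with any chosen set of Euler factors removed, so we recall how they are built.

Fix an abelian variety $A_0$ over $\overline\QQ$ with $A_0(\CC)=\CC^\Sigma/\oo_K$. It has good ordinary reduction over $\oo_{\CC_p}$. Identify its formal group with $\widehat{\mathbb G}_m\otimes\oo_{K,P}$ so that the torsion point $b/p^n$ corresponds to $e^{2\pi i/p^n}\otimes b$. For a fractional ideal $\mathfrak a$ of $k$ prime to $p$, put $A=A_0\otimes_{\oo_K}\mathfrak a$. Then $A(\CC)=\CC^{\Sigma(k)}/\mathfrak a$, with coordinates $z_\sigma$. Also $\widehat A=\widehat{\mathbb G}_m\otimes\oo_{k,P}$, with logarithms $l_\sigma(\zeta\otimes b)=\sigma(b)\log_p\zeta$. The periods which relate $dz_\sigma$ and $dl_\sigma$ to an algebraic differential depend only on $\sigma|_K$.

The character group of $\widehat A$ is the inverse different $Y\subset k_P$, so functions on $\widehat A$ are measures on $Y$. The operator $\partial/\partial l_\sigma$ multiplies a measure by $\sigma(y)$. Translation by a torsion point $b$ multiplies it by $\psi(yb)$, where $\psi$ is the standard additive character. Let $Y^\times$ be the set of generators of $Y$.

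Fix an integer $r>1$ prime to $p$ and to all conductors that occur. Fix a torsion-free subgroup $U\subset\oo_k^\times$ of finite index with $N_\Sigma(U)=1$, and a generator $[U]$ of $H_{d-1}(U,\ZZ)$. Let $f$ be the zero-cycle $r^{2d}(0)-A[r]$.

\begin{thm}[{Kings--Sprang \cite[\S\S2--3]{KS}}]\label{thm:ks}
There is an equivariant coherent class
$$\mathrm{Eis}\in H^{d-1}(A\setminus A[r],U;\Omega^d),$$
algebraic and integral over $\oo_{\CC_p}$, with residue $f$ and with the following property. If $a\ge3$ and $\phi$ is a $U$-invariant function of finite support on the torsion points outside $A[r]$, then
$$\sum_x\phi(x)\Big(\prod_\sigma\big(-\tfrac{\partial}{\partial z_\sigma}\big)^{a-1}\frac{\mathrm{Eis}}{dz}\Big)(x)\cap[U]
=\pm(a-1)!^d\sum_{u\in k^\times/U}\frac{(\phi*f)(u)}{N_\Sigma(u)^a}.$$
The sign depends only on the orientations.
\end{thm}

This class is the image of their Eisenstein--Kronecker class under the projection of the completed Poincar\'e bundle onto $\oo_A$.

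Let $\mathfrak f\neq(1)$ be an integral ideal prime to $P$ and $r$. It may be divisible by primes of $\Pb$. The group $A[\mathfrak f]$ is \'etale, so $\mathrm{Eis}$ can be restricted to the formal neighbourhoods of the generators $x$ of $A[\mathfrak f]=\mathfrak f^{-1}\mathfrak a/\mathfrak a$. Dividing by $dl=\bigwedge dl_\sigma$ gives a class with values in measures in $(x,y)$. Restrict it to $y\in Y^\times$, multiply by $N_\Sigma(y)^{-1}$, and push it forward by
$$(x,y)\longmapsto\sigma_{\mathfrak a}\rec(x)\rec(y)^{-1}\in\Gal(k(\mathfrak fP^\infty)/k).$$
The combined operation is $U$-invariant, so we may cap with $[U]$. Summing over representatives $\mathfrak a$ of the ideal classes, prime to $pr\mathfrak f$, gives a measure $\mu_{\mathfrak f}$. It is bounded independently of $\mathfrak f$.

Let $\varphi$ be a character of this group such that $\varphi(\rec y)^{-1}=\omega(y)N_\Sigma(y)^a$ on $k_P^\times$, with $\omega$ smooth and $a\ge3$. Expand $\omega1_{Y^\times}$ in additive characters and apply Theorem~\ref{thm:ks}. This turns $\int\varphi\,d\mu_{\mathfrak f}$ into a Tate zeta integral. The test function is $r^{2d}1_\oo-1_{r^{-1}\oo}$ at $r$, and a character on the generators of $\mathfrak f^{-1}$ at $\mathfrak f$. At $P$ it is the Fourier transform of $\omega1_{Y^\times}$, and elsewhere it is $1_\oo$. By the local functional equation,
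\begin{equation}\label{eq:interp}
\int\varphi\,d\mu_{\mathfrak f}=C_k\,B_a^{[k:K]}\,\big(r^{2d}-\varphi(\sigma_r)\big)\,L_{\mathfrak fP}(\varphi,0)\prod_{v\in P}\gamma_v(\varphi,0)^{-1}.
\end{equation}
Here $L_{\mathfrak fP}$ omits the Euler factors at $\mathfrak fP$, $\gamma_v$ is Tate's gamma factor, and $C_k\neq0$ is independent of $\mathfrak f$ and $\varphi$. The term $B_a$ collects the factorials and the periods of $A_0$, and does not depend on $k$.

Let $\chi$ be a character of $G_k$ of finite order, and $S$ a finite set of primes outside $P$. Let $\mathcal G_{k,S}$ be the Galois group of the maximal abelian extension of $k$ unramified outside $S\cup P$. Take the limit of the $\mu_{\mathfrak f}$, with $\mathfrak f$ supported exactly on $S$ and on the primes outside $P$ where $\chi$ ramifies. Twist by $\chi$, push forward to $\mathcal G_{k,S}$, and divide by $r^{2d}-\chi(\sigma_r)\sigma_r$. Call the result $\theta_{k,S,\chi}$.

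The characters in \eqref{eq:interp} determine a measure. Moreover $L$-functions are inductive, and so are gamma factors up to constants independent of the character. We obtain:
\begin{itemize}
\item[(E)] For $v\in S$, the image of $\theta_{k,S,\chi}$ on $\mathcal G_{k,S\setminus v}$ is $(1-\chi(\sigma_v)^{-1}\sigma_v^{-1})\theta_{k,S\setminus v,\chi}$. The factor is $1$ if $\chi$ ramifies at $v$.
\item[(A)] If $\sum n_i\Ind_{k_i}^k\chi_i=0$, then the image of $\prod\theta_{k_i,S,\chi_i}^{n_i}$ on $\mathcal G_{k,S}$ is a non-zero constant independent of $S$.
\end{itemize}
When there is no admissible $\mathfrak f$, we use (E) to define $\theta_{k,\emptyset,\chi}$.

\begin{define}
Put $L_p(\chi)(\lambda)=\theta_{k,\Pb,\chi}(e^\lambda)$, a power series on $W_k$, and $L^*(\chi,s)=\theta_{k,\emptyset,\chi}(e^{s\eps})$. Define $L_p(\rho)$ and $L^*(\rho,s)$ multiplicatively from one Brauer decomposition of $\rho$, and put $L^*(\rho)=L^*(\rho,0)$.
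\end{define}

Another decomposition changes both functions by the same constant. By \eqref{eq:interp}, $L_p(\chi)$ agrees with the function of \cite{Ka,KS} up to a constant and a group element. Such factors do not affect our statements.

\subsection{The pole of the zeta function}

\begin{prop}\label{prop:pole}
If $k$ satisfies \textup{(Leo)}, then $L^*(1_k,s)$ has a simple pole at $s=0$.
\end{prop}

\begin{proof}
Regard $\widehat A$ as $\operatorname{Spec}\oo_{\CC_p}[[T_1,\dots,T_d]]$, and let $\Omega$ be its module of $d$-forms. The functional
$$I:\Omega\to\CC_p,\qquad I(\mu\,dl)=\int_{Y^\times}N_\Sigma(y)^{-1}d\mu(y),$$
is invariant under $\oo_{k,P}^\times$. Choose an integer $r'>1$ prime to $pr$. Let $\nu\in H^{d-1}(U,\Omega)$ be the sum of the translates of $\mathrm{Eis}$ by the non-zero points of $A[r']$. The computation leading to \eqref{eq:interp} shows that $\sum_{\mathfrak a}I(\nu)\cap[U]$ is the total mass of the measure
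$$(\sigma_{r'}-1)(r^{2d}-\sigma_r)\,\theta_{k,\emptyset,1}.$$
Since $\eps(\sigma_{r'})\neq0$, it suffices to prove that this mass is non-zero.

\emph{Reduction to the origin.} The trace $[r']_*\mathrm{Eis}$ also has residue $f$. It therefore equals $\mathrm{Eis}+\beta$ with $\beta\in H^{d-1}(A,U;\Omega^d)$. Pulling back by $[r']$ gives
$$\nu=([r']^*-1)\mathrm{Eis}+[r']^*\beta\qquad\text{on }\widehat A\setminus0.$$
The eigenvalues of $[r']^*$ on $H^{d-1}(A,U;\Omega^d)\otimes\CC_p$ are of the form $r'^{\,d+j}$ with $j\geq 0$. As $I$ is invariant, it kills $\beta$.

Local cohomology along $0$ is concentrated in degree $d$. So $H^{d-1}(U,\Omega)$ injects into the equivariant cohomology of $\widehat A\setminus0$. For the same reason, the invariant class $[0]\in H^d_0(\widehat A,\Omega^d)$ defines a class $\mathrm{cl}\in H^d(U',\Omega)$, where $U'=U\times\langle r'\rangle$. Compute the cohomology of $U'$ by the cone of $[r']^*-1$ on the cochains of $U$. The boundary of $\mathrm{Eis}$ at the origin is $(r^{2d}-1)[0]$. Hence the connecting map $H^{d-1}(U,\Omega)\to H^d(U',\Omega)$ takes $([r']^*-1)\mathrm{Eis}$ to $\pm(r^{2d}-1)\mathrm{cl}$. It follows that
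\begin{equation}\label{eq:wang}
I(\nu)\cap[U]=\pm(r^{2d}-1)\,I(\mathrm{cl})\cap[U'].
\end{equation}
The right side, with its sign, is independent of $\mathfrak a$.

\emph{The local computation.} Let $\mathcal D$ be the ring of rigid functions on the generic fibre of the formal group. By Amice's theorem it is the ring of locally analytic distributions on $Y$, and $I$ extends to $\mathcal D\,dl$. The $l_\sigma$ cut out the torsion points transversally. So the Koszul complex $\mathcal K^\bullet$ of $(l_\sigma)$ on $\mathcal D\,dl$ has cohomology only in degree $d$, and $H^d(\mathcal K^\bullet)$ is the space of functions on the torsion points. This complex maps equivariantly to the \v Cech complex for local cohomology along $(l_\sigma)$, whose cohomology is also concentrated in degree $d$.

By the transformation law for residue symbols, $[0]$ is the image of the function $\prod_i\log(1+T_i)/T_i$. On torsion points this is the indicator of $0$, so its class in $H^d(\mathcal K^\bullet)$ is invariant. On locally constant functions it is the Haar measure of $Y$. The image of $\mathrm{cl}$ in $H^d(U',\mathcal K^0)$ is the image of this invariant under the iterated connecting map.

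Now $\mathcal K^\bullet$ is the continuous dual of the locally analytic de Rham complex of $Y$. Put $m_\sigma=\log_p\sigma(y)$. The de Rham complex contains the $U'$-stable subcomplex, supported on $Y^\times$,
$$\bigotimes_{\sigma\in\Sigma(k)}\big[\,\CC_p\oplus\CC_pm_\sigma\longrightarrow\CC_p\,dm_\sigma\,\big].$$
Its top form $dy/N_\Sigma(y)$ induces $I$, and its cohomology is spanned by $1_{Y^\times}$. The $\sigma$-th factor has extension class $\log_p\sigma\in H^1(U',\CC_p)$. Therefore
$$I(\mathrm{cl})\cap[U']=\pm\operatorname{vol}(Y^\times)\det\big(\log_p\sigma(u_j)\big)_{\sigma,j},$$
where $u_1,\dots,u_d$ is a basis of $U'$. This is non-zero by (Leo), because $\log_pr'$ has non-zero trace. The proposition follows from \eqref{eq:wang}.
\end{proof}

\begin{cor}\label{cor:improved}
If $N$ satisfies \textup{(Leo)}, then $L^*(\rho)$ is finite and non-zero, and
\begin{equation}\label{eq:epsline}
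L_p(\rho)(s\eps)=\mathcal E(\rho)L^*(\rho)\Reg_\eps(\rho)\,s^e+O(s^{e+1}).
\end{equation}
\end{cor}

\begin{proof}
For $\chi\neq1$, apply (E) at a prime with $\chi(\sigma_v)\neq1$ to see that $L^*(\chi,s)$ has no pole at $0$. Then (A) and Proposition~\ref{prop:pole}, for the base field and for the field cut out by $\chi$, show that it has no zero there. Brauer induction gives the first assertion. The second follows from (E) and \eqref{eq:regeps}.
\end{proof}

\section{Computation of the height pairing at tame primes}\label{sec:tame}

Throughout \S\ref{sec:tame}, $H/K$ is a finite Galois extension which satisfies (Leo), $G$ is its Galois group, and $k$ is any intermediate field.

\subsection{Tame variables}
We pass to a limit as in Taylor--Wiles patching. Fix a non-principal ultrafilter on $\mathbb N$; all limits are taken along it. Let $\mathbb K$ be the field of bounded sequences in $\CC_p$ modulo those tending to $0$.

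A \emph{tame prime} of $H$ is a sequence $w=(w_n)$ of primes not dividing $pr$, such that the prime of $K$ below $w_n$ splits completely in $H(\mu_{p^n})$. Its conjugates are the sequences $(gw_n)$ for $g\in G$, and its restrictions are tame primes of the subfields. Let $S$ be a finite set consisting of primes in $\Pb(k)$, viewed as constant sequences, and of tame primes of $k$. We require the $n$-th terms to be distinct, and call their set $S_n$.

Let $W_k(S)$ be the $\QQ_p$-span of the homomorphisms
$$G_k^{\mathbb N}\to\ZZ_p,\qquad(g_n)\mapsto\lim\lambda_n(g_n),$$
where $\lambda_n:\mathcal G_{k,S_n}\to\ZZ/p^n$ is a character. By reciprocity, its elements can be evaluated on sequences of id\`eles. For $w\in S$, let $x_w(\lambda)$ be the restriction of $\lambda_w$ to the local units. It lies in a space $X_w$, which is $\Hom(\oo_w^\times,\QQ_p)$ if $w\in\Pb$ and a line if $w$ is tame.

Let $\delta$ be the id\`ele equal to $1+2p$ at $P$, to $(1+2p)^{-1}$ at $\Pb$, and to $1$ elsewhere. Put $t(\lambda)=\lambda(\delta)/\eps(\delta)$. This form is compatible with restriction to larger fields, and $t(\cyc)=0$.

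\begin{lemma}\label{lem:coord}
The map $(t,x):W_k(S)\to\QQ_p\oplus\bigoplus_{w\in S}X_w$ is an isomorphism.
\end{lemma}

\begin{proof}
Up to groups killed by the class number, a character $\lambda_n$ is the same as a character of $\oo_{k,P}^\times\times\prod_{w\in S_n}\oo_w^\times$ which kills $\oo_k^\times$. By (Leo), the global units and $1+2p$ are independent in $\oo_{k,P}^\times$ and topologically generate a subgroup of finite index. So the component at $P$ is determined by $(t,x)$, and exists for all $(t,x)$, up to groups of exponent bounded independently of $n$. These errors disappear in the limit after inverting $p$.
\end{proof}

In particular $W_k(\Pb)=W_k$, and $W_k(S\setminus w)$ is the subspace $x_w=0$.

A bounded sequence of measures $\mu_n$ on $\mathcal G_{k,S_n}$ has a Taylor series $\sum_j\frac1{j!}\lim\int\lambda_n^j\,d\mu_n$. This is a power series on $W_k(S)$ over $\mathbb K$, and it is multiplicative in $(\mu_n)$. The series of $r^{2d}-\chi(\sigma_r)\sigma_r$ is invertible. Hence the $\theta_{k,S_n,\chi}$ define a power series $\Theta_{k,S,\chi}$ if $S\neq\emptyset$. For $S=\emptyset$ we put $\Theta_{k,\emptyset,\chi}=L^*(\chi,t)$. Property (A) holds for these series, and (E) becomes
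\begin{equation}\label{eq:euler}
\Theta_{k,S,\chi}\big|_{x_w=0}=\big(1-\chi(\sigma_w)^{-1}e^{-\lambda(\sigma_w)}\big)\Theta_{k,S\setminus w,\chi}.
\end{equation}

\subsection{A class number formula}
By (Leo), for each prime $w\notin P$ there is a unique element
$$q_w\in\big(\oo_k[1/w]^\times\cdot\delta^{\ZZ}\big)\otimes\QQ_p$$
which has valuation $1$ at $w$ and is trivial at $P$. Its denominator is bounded independently of $w$, so $q_w$ also makes sense for tame primes. The \emph{height matrix} is
$$h_{k,S}(\lambda)=\big(\lambda_w(q_{w'})\big)_{w,w'\in S}.$$
Its off-diagonal entries are $x_w(q_{w'})$. The reciprocity law shows that $\lambda(q_w)$ is a constant multiple of $t(\lambda)$. Taking $\lambda=\eps$ shows that the constant is $b_w=\eps(\sigma_w)$. So the diagonal entries are
\begin{equation}\label{eq:diag}
y_w=b_wt-\sum_{w'\in S\setminus w}x_{w'}(q_w).
\end{equation}

\begin{prop}\label{prop:cnf}
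Let $\kappa\neq0$ be the residue of $L^*(1_k,s)$ at $0$. Up to terms of degree greater than $|S|$, we have $t\,\Theta_{k,S,1}=\kappa\det h_{k,S}$.
\end{prop}

\begin{proof}
We use induction on $|S|$. The case $S=\emptyset$ is Proposition~\ref{prop:pole}. Otherwise let $Z$ be the part of degree at most $|S|$ of the difference. It vanishes for $t=0$, since the columns of $h_{k,S}$ then have sum zero. For $x_w=0$, row $w$ has $\lambda(\sigma_w)$ on the diagonal and zeros elsewhere. So $Z$ vanishes there too, by \eqref{eq:euler} and induction.

Restrict $Z$ to a subspace on which each $x_w$ lies in a chosen line. There it is divisible by $|S|+1$ independent linear forms, so it is zero. These subspaces cover $W_k(S)$.
\end{proof}

From now on $S$ is a $G$-stable set of primes of $H$ with $b_w\neq0$ for all $w\in S$. The same letter denotes the set of primes below it in any subfield.

For $\lambda\in W_k(S)$ the matrix $h_{H,S}(\lambda|_H)$ commutes with $\Gal(H/k)$. For a representation $\rho$ of this group, let $D_{k,S,\rho}(\lambda)$ be its determinant on $(\overline\QQ_p[S]\otimes\rho^\vee)^{G_k}$. These polynomials are multiplicative in $\rho$ and compatible with induction. Since $q_v$ is proportional to $\sum_{w\mid v}q_w$, the polynomial $D_{k,S,1}$ is proportional to $\det h_{k,S}$. If $\rho$ has no trivial constituent, then $\delta$ drops out, and the $\rho$-part of the span of $\{q_w:w\in\Pb\}$ is $Q_\rho$. So $D_{k,\Pb,\rho}$ is proportional to $\Reg_\lambda(\rho)$. None of these polynomials vanishes at $\eps$, where $h_{H,S}$ is diagonal with entries $b_w$.

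If $H'\subset H$ is abelian over $k$, then (A) and Proposition~\ref{prop:cnf}, applied to $H'$ and to $k$, give
\begin{equation}\label{eq:prod}
\prod_{\chi\neq1}\ini(\Theta_{k,S,\chi})=\mathrm{const}\cdot\prod_{\chi\neq1}D_{k,S,\chi}.
\end{equation}
Here $\chi$ runs over the characters of $\Gal(H'/k)$, and the constant is non-zero. In particular $\ini(\Theta_{k,S,\chi})$ never vanishes at $\eps$. So its formation commutes with restriction to any subspace containing $\eps$.

\subsection{Choice of the tame primes}
For a tame prime $w'$, identify $X_{w'}$ with $\QQ_p$ by means of a discrete logarithm $\ell_{w'}$.

\begin{lemma}\label{lem:cheb}
Suppose that $S\supset\Pb$. There is a new tame prime $w'$ of $H$ for which
$$b_{w'},\qquad\loc_w(q_{w'})\in X_w^\vee\quad(w\in S),\qquad\ell_{w'}(q_w)\quad(w\in S)$$
take any prescribed values sufficiently close to $0$, subject to the single relation
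\begin{equation}\label{eq:constraint}
\sum_{w\in\Pb}(\cyc)_w(q_{w'})=0.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in W_H(S)$, reciprocity gives $\lambda(\sigma_{w'})=b_{w'}t-\sum_{w\in S}x_w(q_{w'})$. By Lemma~\ref{lem:coord}, prescribing the first two sets of data amounts to prescribing this linear form in $\lambda$. Relation \eqref{eq:constraint} says that it kills $\cyc$.

Put $H_n=H(\mu_{p^n})$, and let $Q$ be the span of the global parts of the $q_w$. An element $g\in\prod_nG_{H_n}$ defines the form $\lambda\mapsto\lambda(g)$ on $W_H(S)/\QQ_p\cyc$ and the Kummer form $q\mapsto\kappa_q(g)$ on $Q$. The pairs so obtained form a $\ZZ_p$-module, which we claim is open.

If not, there is a pair $(\lambda,q)\notin\QQ_p\cyc\times0$ with $\lambda+\kappa_q=0$ on $\prod G_{H_n}$. Conjugate by an element of $G_H$ with cyclotomic character $u\neq1$. This fixes $\lambda$ and multiplies $\kappa_q$ by $u$, so both vanish on $\prod G_{H_n}$. Hence $\lambda\in\QQ_p\cyc$. Since $u-1$ kills $H^1(H_n/H,\mu_{p^j})$ for $j\le n$, the valuations of $q$ are divisible by every power of $p$. Thus $q=0$, a contradiction.

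Now apply Chebotarev's theorem for each $n$, and let $\ell_{w'}$ be given by power residue symbols.
\end{proof}

\begin{prop}\label{prop:generic}
There is a set $S=S^0\sqcup S'$, with $S^0\supset\Pb$, having the following properties. Write $x$ and $x'$ for the variables attached to $S^0$ and $S'$.
\begin{itemize}
\item[(i)] The matrix $h_{H,S}$ is block triangular, and its $S'$-block involves only $t$ and $x'$.
\end{itemize}
Let $D_{k,\rho}$ denote the determinant of the $S^0$-block on the $\rho$-part. If $H/k$ is abelian, then for the non-trivial characters $\chi$ of $\Gal(H/k)$:
\begin{itemize}
\item[(ii)] the polynomials $D_{k,\chi}\in\mathbb K[t,x,x']$ are irreducible and pairwise non-proportional;
\item[(iii)] $\ini(\Theta_{k,S,\chi})\notin\mathbb K[t,x']$.
\end{itemize}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:cheb} repeatedly, always with $b_{w'}\neq0$, and adjoin the $G$-orbit of each new prime. Starting from $\Pb$, adjoin an orbit $S_1$, and then an orbit $S_2$ whose data we specify below. This gives $S^0$. Next, for a representative $w_0$ of each orbit in $S^0$, adjoin a prime $w'$ such that, for $w\in S^0$,
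$$\loc_w(q_{w'})=0,\qquad\text{and}\qquad\ell_{w'}(q_w)\neq0\iff w=w_0.$$
These orbits form $S'$. Statement (i) follows from \eqref{eq:diag}.

The map $x'\mapsto\big(\sum_{w'\in S'}x_{w'}(q_w)\big)_{w\in S^0}$ is $G$-equivariant and onto, so it is onto on the invariants of every subgroup. By \eqref{eq:diag}, the forms $t$, $x$ and $y_v$, for $v\in S^0(k)$, are therefore independent on $W_k(S)$. Here $y_v$ means $y_{\tilde v}$ for a prime $\tilde v\mid v$ of $H$.

Let $G'=\Gal(H/k)$ be abelian and $\chi\neq1$. Then $D_{k,\chi}=\det(\operatorname{diag}(y_v)+B^\chi)$. The rows are indexed by the $v\in S^0(k)$ at which $\chi$ is trivial, and $B^\chi$ is linear in $x$. For $v'\in S_2$ and $v\notin S_2$ we have
$$B^\chi_{vv'}=\sum_{g\in G'}\chi(g)\,x_{g\tilde v}(q_{\tilde v'}),\qquad
B^\chi_{v'v}=\sum_{g\in G'}\chi(g)^{-1}x_{\tilde v'}(q_{g\tilde v}),$$
up to positive rational factors, which are $1$ if $v\in S_1$. These depend linearly on two independent parts of the data prescribed for $S_2$. Neither vanishes identically on the hyperplane \eqref{eq:constraint}, because $\chi\neq1$. For $v\in S_1$, different characters give different products $B^\chi_{vv'}B^\chi_{v'v}$, as polynomials in the data.

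By avoiding finitely many proper subvarieties, we may thus choose the data so that, for all such $k$ and $\chi$ and all $v'\in S_2$:
\begin{itemize}
\item[(a)] $B^\chi_{vv'}B^\chi_{v'v}\neq0$ for every row index $v\notin S_2$;
\item[(b)] for $v\in S_1$, this product determines $\chi$;
\item[(c)] for $v\in S_1$, the form $\sum_{g\in G'}x_{\tilde v'}(q_{g\tilde v})$ is non-zero, so that $y_v$ involves $x_{v'}$.
\end{itemize}

The polynomial $D_{k,\chi}$ has degree one in each $y_v$. Its coefficients are the principal minors of $B^\chi$, and that of $\prod y_v$ is $1$. So a proper factorization would divide the $y_v$ into two non-empty sets. For $v$ and $v'$ in different sets, the $2\times2$ minor would be the product of its diagonal entries, that is, $B^\chi_{vv'}B^\chi_{v'v}=0$. This contradicts (a), since a complete bipartite graph is connected. The principal minors also determine the products in (b), which completes the proof of (ii).

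Finally take $v\in S_1(k)$. By \eqref{eq:euler}, the restriction of $\ini(\Theta_{k,S,\chi})$ to $x_v=0$ is a non-zero multiple of that of $y_v$. So (iii) follows from (c).
\end{proof}

\section{$p$-adic $L$-functions and Nekov\'a\v{r}'s height pairing}\label{sec:main}

\subsection{Characters of the base field}
Let $\chi\neq1$ be a character of $G_K$ cutting out a field $K_\chi$ which satisfies (Leo). Let $K_\infty$ be the $\ZZ_p^{d+1}$-extension of $K$. Let $\Lambda$ be its Iwasawa algebra, with large enough coefficients, localized at the augmentation ideal. Thus $p$ is invertible in $\Lambda$. Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\chi K_\infty$ unramified outside $P$, and let $X_\chi$ be its base change to $\Lambda$ along $\chi$.

\begin{thm}\label{thm:mc}
The element $L_p(\chi)$ divides the characteristic element of $X_\chi$ in $\Lambda$ in each of the following cases:
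\begin{itemize}
\item[(a)] $K$ is imaginary quadratic;
\item[(b)] $p\nmid6\Delta_Fh_K^-$, and $\chi$ has order prime to $p$ and is unramified at $p$ and at the primes ramified in $K/F$.
\end{itemize}
\end{thm}

Case (a) is part of Rubin's main conjecture \cite{Ru91}, which holds for all primes and characters by Johnson-Leung and Kings \cite{JK}. See \cite[Chapter III]{dS} for the passage from elliptic units to $L_p(\chi)$. Case (b) is Hsieh's theorem \cite{Hs}, whose proof was completed in \cite{BHTY}.

The determinant computation in the next proof is that of \cite{BS2}. What we add is that one divisibility is enough.

\begin{prop}\label{prop:seed}
In both cases, $\ini(L_p(\chi))=\mathcal E(\chi)L^*(\chi)\Reg_\lambda(\chi)$.
\end{prop}

\begin{proof}
Consider the Selmer complex of $T\otimes\Lambda$ with $T_v^+=0$ at $P$ and $T_v^+=T$ at $\Pb$. Its fibre at the origin has cohomology only in degrees $1$ and $2$. The first group is $Q_\chi$. The Euler characteristic is zero, so the second is dual to $\bigoplus_{v\in\Pb}\chi^{G_v}$.

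The complex is thus represented by an $e\times e$ matrix with entries in the maximal ideal. Its linear part is the Bockstein map \cite[\S11.1]{Ne}. Hence its determinant $f$ has leading form proportional to $\Reg_\lambda(\chi)$. By \eqref{eq:regeps}, $f$ has order exactly $e$ on the line through $\eps$.

By global duality \cite[\S\S8.9, 9.6]{Ne}, the cokernel of this matrix differs from $X_\chi$ only by local terms at the primes $v\in\Pb$. These are pseudo-null, because $\eps_v$ and $(\cyc)_v$ are independent, so that the decomposition group of $v$ has rank at least two. Theorem~\ref{thm:mc} gives $f=gL_p(\chi)$ with $g\in\Lambda$. By \eqref{eq:epsline}, $g$ is a unit. So $\ini(L_p(\chi))$ is proportional to $\Reg_\lambda(\chi)$, and \eqref{eq:epsline} gives the constant.
\end{proof}

\subsection{Artin characters}

\begin{thm}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Let $K\subset k\subset N$, and let $\rho$ be a representation of $\Gal(N/k)$ with no trivial constituent. Then $L^*(\rho)\neq0$ and
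$$\ini(L_p(\rho))=\mathcal E(\rho)\,L^*(\rho)\,\Reg_\lambda(\rho).$$
\end{thm}

\begin{proof}
The non-vanishing is Corollary~\ref{cor:improved}. We apply \S\ref{sec:tame} to $H=NM$, so that $G=\Gal(N/K)\times\Delta$. Take $S$ as in Proposition~\ref{prop:generic}. For an intermediate field $E$ and a character $\chi$ of $\Gal(H/E)$, put $F_{E,\chi}=\ini(\Theta_{E,S,\chi})$. Extend this to Artin characters by Brauer induction.

All functions below are quotients of homogeneous polynomials which do not vanish at $\eps$. For two such functions, write $f\approx g$ if $f/g\in\mathbb K(t,x')$. This relation survives restriction from $W_{E'}(S)$ to $W_E(S)$ for $E\subset E'$. Also, $f^n\approx g^n$ implies $f\approx g$. By Proposition~\ref{prop:cnf}, $F_{E,1}\approx D_{E,1}$.

\emph{Step 1: removing the tame primes.} Let $\rho$ and $\rho'$ be representations of $\Gal(H/E)$ of the same dimension, with no trivial constituent and with the same $e$. We claim that
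\begin{equation}\label{eq:descent}
F_{E,\rho}\approx D_{E,\rho'}\quad\Longrightarrow\quad\ini(L_p(\rho))=\mathrm{const}\cdot\Reg_\lambda(\rho').
\end{equation}
Restrict to $W_E$. Both sides acquire the factor $\prod\lambda(\sigma_w)^{\dim\rho}$, taken over the tame primes, and we cancel it. The remaining quotient is a homogeneous function of $t$ alone. It has degree zero by \eqref{eq:epsline}, which proves the claim.

\emph{Step 2: a permutation.} Let $H/E$ be abelian, and work in the factorial ring $\mathbb K(t,x')[x]$. By Proposition~\ref{prop:generic}, each factor on the left of \eqref{eq:prod} is a non-unit, and each factor on the right is a prime or a unit. The two sides have equally many factors. So all of them are primes, and those on the right are pairwise non-associate. Hence there is a unique permutation $\pi_E$ of the characters of $\Gal(H/E)$ with
$$\pi_E(1)=1,\qquad F_{E,\chi}\approx D_{E,\pi_E(\chi)}.$$

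Let $E\subset E'\subset H$, and let $\psi$ be a character of $\Gal(H/E')$. Restrict the relation for $(E',\psi)$ to $W_E(S)$. By (A),
$$\prod_{\chi|_{E'}=\psi}D_{E,\pi_E(\chi)}\approx\prod_{\chi|_{E'}=\pi_{E'}(\psi)}D_{E,\chi}.$$
If $\psi=1$, cancel $D_{E,1}$. Unique factorization now gives
\begin{equation}\label{eq:compat}
\pi_E(\chi)|_{E'}=\pi_{E'}(\chi|_{E'}).
\end{equation}
Taking for $E'$ the field cut out by $\chi/\chi'$, we deduce that
\begin{equation}\label{eq:cross}
\pi_E(\chi)/\pi_E(\chi')\in\langle\chi/\chi'\rangle\qquad\text{for all }\chi,\chi'.
\end{equation}

\emph{Step 3: the character $\eta$ is fixed.} Write $\pi_N(\eta)=\eta^a$, so that $\eta^a\ne1$. Let $C\subset\Gal(N/K)$ be cyclic and put $E=N^C$. Then $\Gal(H/E)=C\times\Delta$ is abelian. By \eqref{eq:cross} with $\chi'=1$, the character $\pi_E(\eta)$ is a power of $\eta$. By \eqref{eq:compat} it is $\eta^a$, with the same $a$ for every $C$.

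By Artin's induction theorem, a positive multiple of the trivial character of $\Gal(N/K)$ is an integral combination of the $\Ind_C1$. Twist this relation by $\eta$ and by $\eta^a$, and use (A). This gives $F_{K,\eta}\approx D_{K,\eta^a}$. By \eqref{eq:descent}, $\ini(L_p(\eta))$ is proportional to $\Reg_\lambda(\eta^a)$.

On the other hand, (H1) and the choice of $M$ allow us to apply Proposition~\ref{prop:seed} to $\eta$. So $\Reg_\lambda(\eta)$ and $\Reg_\lambda(\eta^a)$ are proportional. They agree at $\eps$, so they are equal. Lemma~\ref{lem:brumer} gives $\eta^a=\eta$.

\emph{Step 4: crossing.} Let $E=N^C$ as above, and let $\chi$ be a character of $C$. Apply \eqref{eq:cross} with $\chi'=1$ and with $\chi'=\eta$. Both are fixed by $\pi_E$, so
$$\pi_E(\chi)/\chi\in\langle\chi\rangle\cap\langle\chi/\eta\rangle.$$
If $(\chi/\eta)^j$ lies in $\langle\chi\rangle$, it is trivial on $\Delta$. Then $m\mid j$, and so $(\chi/\eta)^j=1$. Thus $\pi_E(\chi)=\chi$, that is, $F_{E,\chi}\approx D_{E,\chi}$.

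Artin's induction theorem for $\Gal(N/k)$ now gives $F_{k,\rho}\approx D_{k,\rho}$. The theorem follows from \eqref{eq:descent} and \eqref{eq:epsline}.
\end{proof}

For a character $\chi$, the function $L_p(\chi)$ is a power series, so we may restrict the formula to any line. For every $\lambda\in W_k$,
$$\lim_{s\to0}s^{-e}L_p(\chi)(s\lambda)=\mathcal E(\chi)L^*(\chi)\Reg_\lambda(\chi).$$
Together with Proposition~\ref{prop:ai}, this proves Corollary C.

\section{Rubin's formula}\label{sec:rubin}

Assume (H1) and (H2). Let $\chi$ be a character of $\Gal(N/k)$ which is non-trivial at each prime of $P$. Let $v_1,\dots,v_e\in\Pb$ be the primes at which it is trivial; note that $e\le d$. Let $\alpha_i\in\widetilde H^1_f(k,T^*)$ be the element $1$ at $v_i$. The unramified class attached to $\alpha_i$ is the element of $H^1(k_{v_i},T^*)$ with value $1$ on $\sigma_{v_i}$. Under local duality it is the form $[\,\cdot\,,\alpha_i]$.

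Let $R$ be the ring of formal power series on $W_k$ over $\CC_p$, and put $\TT=T\otimes R(e^{-\lambda})$ and $\TT^*=T^*\otimes R(e^\lambda)$. Their cohomology is obtained from Iwasawa cohomology by base change. The module $H^1(k_P,\TT)$ is free of rank $d$, with fibre $H^1(k_P,T)$. Fix an isomorphism
$$\Col:\textstyle\bigwedge^dH^1(k_P,\TT)\longrightarrow R,$$
and let $\Col_0$ be its fibre at the origin. Let $U_\chi\subset\widetilde H^1_f(k,T)$ be the $\chi$-part of the global units, with coefficients in $\CC_p$. It has dimension $d$.

\begin{define}
The \emph{tame element} $c_\chi\in\bigwedge^dU_\chi$ and the \emph{wild element} $\xi\in\bigwedge^dH^1(k,\TT)\otimes\operatorname{Frac}R$ are defined by
$$\Col_0(\loc_Pc_\chi)=\mathcal E(\chi)L^*(\chi),\qquad\Col(\loc_P\xi)=L_p(\chi).$$
For $\Phi_1,\dots,\Phi_d\in\bigoplus_{v\mid p}H^1(k_v,\TT^*)$, viewed as linear forms by local duality, put $L_{\xi,\Phi}=(\Phi_1\wedge\dots\wedge\Phi_d)(\xi)$.
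\end{define}

The element $c_\chi$ exists by (Leo) and is non-zero. The existence of $\xi$ is shown in the next proof.

\begin{thm}\label{thm:rubin}
Suppose that for $i\le e$ the fibre $\Phi_i(0)$ is the unramified class attached to $\alpha_i$. Then
$$L_{\xi,\Phi}(\lambda)-(-1)^e\big(\langle\cdot,\alpha_1\rangle_\lambda\wedge\dots\wedge\langle\cdot,\alpha_e\rangle_\lambda\wedge\Phi_{e+1}(0)\wedge\dots\wedge\Phi_d(0)\big)(c_\chi)$$
has order greater than $e$ at the origin, as an element of $\operatorname{Frac}R$.
\end{thm}

\begin{proof}
At the origin, the global cohomology of $\TT$ is $U_\chi\oplus Q_\chi$ in degree $1$ and is dual to the span of the $\alpha_i$ in degree $2$. So it is computed by a complex
$$g=(g_1,\dots,g_e):R^{d+e}\to R^e$$
in which $g_i$ vanishes at the origin and has linear part $\langle\cdot,\alpha_i\rangle_\lambda$. The maps $\loc_P$ and $\Phi_i$ come from morphisms of complexes, so they extend to $R^{d+e}$ with the expected fibres.

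Let $q_1,\dots,q_e$ be the basis of $Q_\chi$ dual to the $\alpha_i$. Let $z\in\bigwedge^{d+e}R^{d+e}$ lift $c_\chi\wedge q_1\wedge\dots\wedge q_e$. As $\loc_Pq_i=0$, the series
$$f=\big((\Col\circ\loc_P)\wedge g_1\wedge\dots\wedge g_e\big)(z)$$
has leading form $\mathcal E(\chi)L^*(\chi)\Reg_\lambda(\chi)$. In particular $f\neq0$. So $\loc_P$ is an isomorphism on $\ker g$ over $\operatorname{Frac}R$, and $\xi$ exists and is unique. It is a multiple of the contraction of $z$ with $g_1\wedge\dots\wedge g_e$. Hence
$$L_{\xi,\Phi}=\frac{L_p(\chi)}{f}\cdot(\Phi_1\wedge\dots\wedge\Phi_d\wedge g_1\wedge\dots\wedge g_e)(z).$$
By Theorem~\ref{thm:main}, the first factor has leading form $1$. In the second, exchange $\Phi_i$ with $g_i$ for each $i\le e$, which produces the sign $(-1)^e$. For $i\le e$, the form $\Phi_i(0)$ kills $U_\chi$ and takes the value $\delta_{ij}$ on $q_j$. The part of degree $e$ of the second factor is therefore the stated determinant.
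\end{proof}

\begin{rem}
Let $k=K$ be imaginary quadratic and let $\Col$ be Coleman's map. By \cite[\S\S II.4--II.5]{dS}, $\xi$ and $c_\chi$ are then the wild and the tame elliptic units, up to a common invertible factor. In particular $L_{\xi,\Phi}$ lies in $R$. Restricting Theorem~\ref{thm:rubin} to the $\ZZ_p$-extension ramified only at $v_1$ gives the Rubin-style formula of \cite[\S\S5, 6.4]{Bu}.
\end{rem}

\begin{thebibliography}{BHTY}

\bibitem[An1]{An1} \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.

\bibitem[An2]{An2} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[BH]{BH} A. Betina and M.-L. Hsieh, \emph{CM congruence and trivial zeros of the Katz $p$-adic $L$-functions for CM fields}, arXiv:2202.07286.

\bibitem[Br]{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967).

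\bibitem[BuH]{BuH} D. Bullach and M. Hofer, \emph{The equivariant Tamagawa number conjecture for abelian extensions of imaginary quadratic fields}, Doc. Math. 28 (2023).

\bibitem[BHTY]{BHTY} A. Burungale, W. He, Y. Tian and X. Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, preprint, 2025.

\bibitem[Bu]{Bu} K. B\"uy\"ukboduk, \emph{Height pairings, exceptional zeros and Rubin's formula: the multiplicative group}, arXiv:0905.4382.

\bibitem[BS1]{BS1} K. B\"uy\"ukboduk and R. Sakamoto, \emph{On the non-critical exceptional zeros of Katz $p$-adic $L$-functions for CM fields}, arXiv:1904.01644.

\bibitem[BS2]{BS2} K. B\"uy\"ukboduk and R. Sakamoto, \emph{$\mathcal L$-invariants, $p$-adic heights and factorization of $p$-adic $L$-functions}, arXiv:2006.02264.

\bibitem[CH]{CH} M. Chida and M.-L. Hsieh, \emph{The derivative formula of $p$-adic $L$-functions for imaginary quadratic fields at trivial zeros}, Ann. Math. Qu\'ebec 47 (2023).

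\bibitem[Co]{Co} P. Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. 91 (1988).

\bibitem[Da]{Da} H. Darmon, \emph{Thaine's method for circular units and a conjecture of Gross}, Canad. J. Math. 47 (1995).

\bibitem[DKV]{DKV} S. Dasgupta, M. Kakde and K. Ventullo, \emph{On the Gross--Stark conjecture}, Ann. of Math. 188 (2018).

\bibitem[dS]{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

\bibitem[Gr]{Gr} B. H. Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo 35 (1988).

\bibitem[HT]{HT} H. Hida and J. Tilouine, \emph{On the anticyclotomic main conjecture for CM fields}, Invent. Math. 117 (1994).

\bibitem[Hs]{Hs} M.-L. Hsieh, \emph{Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J. Amer. Math. Soc. 27 (2014).

\bibitem[JK]{JK} J. Johnson-Leung and G. Kings, \emph{On the equivariant main conjecture for imaginary quadratic fields}, J. Reine Angew. Math. 653 (2011).

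\bibitem[Ka]{Ka} N. M. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978).

\bibitem[KS]{KS} G. Kings and J. Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. 202 (2025).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Refined class number formulas and Kolyvagin systems}, Compos. Math. 147 (2011).

\bibitem[Ne]{Ne} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[Ru91]{Ru91} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. 103 (1991).

\bibitem[Ru94]{Ru94} K. Rubin, \emph{Abelian varieties, $p$-adic heights and derivatives}, in: Algebra and number theory (Essen, 1992), de Gruyter, 1994.

\bibitem[Ta]{Ta} K.-S. Tan, \emph{Generalized Stark formulae over function fields}, Trans. Amer. Math. Soc. 361 (2009).

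\end{thebibliography}
\end{document}
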